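\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\newcommand{\es}{\varnothing}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\Cov}{Cov}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{coro}{Corollary}
\newtheorem{fact}{Fact}
\newcommand{\qed}{\hfill $\square$\par\medskip}

\begin{document}

\centerline{\Large\bf Error thresholds with recombination: uniform bounds}
\bigskip
\centerline{\Large\bf and an exactly solved model with epistasis}

\vspace{10mm}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\begin{abstract}
Once the sites of a sequence interact in their effect on fitness, the
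mutation-selection-recombination equation is usually accessible only for
few sites, or for recombination that is absent or fast.

We treat two-letter sequences of any length, with symmetric mutation,
ferromagnetic pair interactions and arbitrary recombination. If the wild
type is fitter than all other types by $s$, its alleles are maintained for
all mutation rates $\mu<s/4$, whatever the recombination scheme. For
translation invariant interactions, the error threshold always lies between
$s/4$ and $s/2$. For Onsager's nearest-neighbour landscape with single
crossovers, we obtain the allele frequencies in long sequences in closed
form, for all times. They do not depend on the crossover rates, although the
linkage disequilibria do, and the threshold is exactly $s/4$.
\end{abstract}

\vspace{5mm}
\noindent Key Words: epistasis, recombination, error threshold, correlation
inequalities

\clearpage

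\section*{Introduction}

{\em Selection\/} keeps a population close to a well adapted sequence, the
{\em wild type\/}, and {\em mutation\/} drives it away. If the effect of a
site on fitness depends on other sites, which is called {\em epistasis\/},
this balance can end in a phase transition: beyond a critical mutation rate,
the {\em error threshold\/}, the population retains no information on the
wild type. {\em Recombination\/} has no direct effect on allele frequencies.
It does, however, break up the associations between sites (the {\em linkage
disequilibria\/}) that epistasis creates, and so changes the efficiency of
selection. How far this moves the balance and the threshold is a basic
question about the consequences of sexual reproduction.

Without recombination, the equation for an infinite population is linear up
to normalization. It is equivalent to a classical \cite{Leut} or a quantum
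\cite{BBW} Ising model, with allele frequencies in the role of surface
magnetizations \cite{Tara}. This led to exact results for two standard
fitness landscapes, the mean-field landscape and {\em Onsager's landscape\/},
in which neighbouring sites interact \cite{BBW,WBG}.

With recombination, the equation is genuinely nonlinear. Baake and Baake
\cite{BB} solved it for single crossovers and mutation. They also considered
additive selection (see the erratum to \cite{BB}), and named interactions
between the sites as the next problem. Since then, the equation has been
solved for general recombination without selection \cite{BBS}, and for
single crossovers with one selected site \cite{AB}. For epistasis, there is
a perturbation theory \cite{NHB} and a detailed analysis of two sites
\cite{PK}. Recombination is known to lower the error threshold in some
landscapes \cite{BBN}. Closest to our subject is the field-theoretic
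calculation of Park and Deem \cite{PD} for permutation invariant fitness. In
the quadratic case, they find that genetic exchange moves the threshold by a
factor of up to two. Some restriction on the landscape is needed for any
general theory, as constant haploid selection and recombination can produce
cycles and, numerically, chaos \cite{Weiss}.

The aim of this article is to treat epistasis together with mutation and
recombination, for any number of sites and without a small parameter. We
consider two letters per site, a symmetric mutation rate $\mu$, and fitness
functions of ferromagnetic Ising type. Let $m_i$ be the frequency of the wild
type allele at site $i$ minus that of the mutant, and let $s$ be the fitness
gap between the wild type and the next best type. We show that, for {\em
every\/} recombination scheme, all $m_i$ are bounded below by the solution of
\[
   \dot M \;=\; \tfrac{s}{2}\,M(1-M^2)-2\mu M\,.
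\]
For translation invariant interactions, this and an upper bound give
\[
   \sqrt{(1-4\mu/s)_+}\;\le\; m_i \;\le\; (1-2\mu/s)_+
\]
after a long time and far from the boundary, if one starts from the wild
type. So recombination cannot change the error threshold of such a landscape
by more than a factor of two.

For Onsager's landscape with the single crossovers of \cite{BB}, the lower
bound is the exact solution in the limit of long sequences. The allele
frequencies thus evolve as if the sites were independent, for all crossover
rates, although the sites are correlated. As far as we know, this is the
first rigorous determination of an error threshold at arbitrary crossover
rates.

The paper is organized as follows. Section~\ref{prel} introduces the equation
and the correlation inequalities that we need. In Section~\ref{ped}, the
solution is represented as a mixture of Ising models on pedigrees. The weights
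of the mixture are unknown, so we look for statements that hold on {\em all\/}
pedigrees. This gives the two bounds in Sections~\ref{low} and \ref{up}, and
the solution for Onsager's landscape in Section~\ref{ons}. Section~\ref{after}
covers discrete time and lists what remains open.

\section{Preliminaries}\label{prel}

Let $N=\{0,\dots,n\}$ be the set of sites, $X=\{+1,-1\}^N$ the set of types,
and $\cP(X)$ the simplex of probability measures on $X$. The wild type is
$(+1,\dots,+1)$. We write $\sigma_i$ for the coordinate functions,
$\sigma_S=\prod_{i\in S}\sigma_i$ for $S\subset N$, and $\nu(\varphi)$ for the
integral of $\varphi$ with respect to $\nu$. The numbers $\nu(\sigma_i)$ are
called the {\em means\/} of $\nu$.

Fitness is given by
\begin{equation}\label{fit}
   f\;=\;\sum_{i<j}J_{ij}\,\sigma_i\sigma_j+\sum_i h_i\,\sigma_i\,,
   \qquad J_{ij}=J_{ji}\ge 0\,,\quad h_i\ge 0\,,
\end{equation}
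and we put $J_{ii}=0$. The type with mutations precisely at the sites of $S$
is less fit than the wild type by $2c(S)$, where
\[
   c(S)\;=\;\sum_{i\in S,\;j\notin S}J_{ij}+\sum_{i\in S}h_i\,.
\]
The {\em gap\/} of $f$ is $s=2\min_{S\ne\es}c(S)$.

We call $f$ {\em homogeneous\/} if it arises as follows. Identify $N$, in any
way, with a subset of a lattice $\ZZ^k$, and let $\chi\ge0$ be a nonzero even
function on $\ZZ^k$ with finite support and $\chi(0)=0$. Put
$J_{ij}=\chi(i-j)$ and $h_i=\sum_{j\notin N}\chi(i-j)$, which means that the
sites outside $N$ are held at the wild type. For $z\ne0$, each $S\ne\es$
contains some $i$ with $i+z\notin S$. Hence $c(S)\ge\sum_z\chi(z)$, with
equality for singletons, and $s=2\sum_z\chi(z)$ is the cost of a single
mutation.

Each site mutates at rate $\mu\ge0$ in both directions. Let $Q$ be the
corresponding generator on measures. Its adjoint acts by
$Q^*\sigma_S=-2\mu|S|\,\sigma_S$.

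For $A\subset N$, let $\pi_A.\nu$ be the marginal of $\nu$ on $A$. Given a
partition $\cA$ of $N$ and a measure $\nu_A\in\cP(X)$ for each block, we call
$\bigotimes_{A\in\cA}\pi_A.\nu_A$ the {\em splice\/} of the $\nu_A$ along
$\cA$. If all $\nu_A$ equal $\omega$, this is the recombinator
$R_\cA(\omega)$. A {\em recombination scheme\/} is an arbitrary family of
rates $\varrho_\cA\ge0$. It is {\em ordered\/} if $\varrho_\cA>0$ only for
partitions into intervals. This includes the single-crossover model of
\cite{BB}, where there are two intervals. The equation of the infinite
population limit (IPL) reads
\begin{equation}\label{ipl}
   \dot\omega\;=\;Q\omega+\bigl(f-\omega(f)\bigr)\omega
   +\sum_\cA\varrho_\cA\bigl(R_\cA(\omega)-\omega\bigr).
\end{equation}
Its right-hand side is polynomial and it leaves $\cP(X)$ invariant, so each
$\omega_0\in\cP(X)$ gives a unique solution for $t\ge0$. We put
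$m_i(t)=\omega_t(\sigma_i)$.

The equation with which we compare is
\begin{equation}\label{cubic}
   \dot M\;=\;\tfrac s2\,M(1-M^2)-2\mu M\,,\qquad M(0)=M_0\in(0,1]\,.
\end{equation}
It is linear in $M^{-2}$. With $\gamma=s-4\mu$, one finds
\begin{equation}\label{closed}
   M(t)\;=\;\Bigl(M_0^{-2}\,e^{-\gamma t}
   +s\,\frac{1-e^{-\gamma t}}{\gamma}\Bigr)^{-1/2},
\end{equation}
where the fraction is read as $t$ if $\gamma=0$. For $s>0$, $M(t)$ converges
monotonically to
\[
   M_*\;=\;\sqrt{(1-4\mu/s)_+}\;.
\]

Finally, an {\em Ising ferromagnet\/} is a probability measure on finitely
many spins $\sigma_a=\pm1$ whose weights are proportional to the exponential
of a function of the form (\ref{fit}). We write $\av{\varphi}$ for its
expectations and $\av{\varphi;\psi}$ for its covariances, and we call the
$h_a$ its fields. The following inequalities are classical.

\begin{fact}\label{corr}
In an Ising ferromagnet, $\av{\sigma_a}\ge0$ and $\av{\sigma_a;\sigma_b}\ge0$.
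In particular, $\av{\sigma_a}$ is nondecreasing in each field. Reversing the
signs of some fields does not increase $|\av{\sigma_a}|$. Moreover, for any
$a,b,c$, not necessarily distinct,
\begin{eqnarray}
 \av{\sigma_a;\sigma_b\sigma_c}&\ge&
 \bigl|\av{\sigma_c}\av{\sigma_a;\sigma_b}
      -\av{\sigma_b}\av{\sigma_a;\sigma_c}\bigr|\,,\label{gin}\\
 \av{\sigma_a;\sigma_b\sigma_c}&\le&
 \av{\sigma_c}\av{\sigma_a;\sigma_b}
      +\av{\sigma_b}\av{\sigma_a;\sigma_c}\,.\label{ghs}
\end{eqnarray}
\end{fact}
{\sc Proof}: The first statements follow from the Griffiths and FKG
inequalities \cite{Gin,FKG}. If $\sigma'$ is an independent copy of $\sigma$,
Ginibre's inequality \cite{Gin} says that every product of factors
$\sigma_a\pm\sigma'_a$ has nonnegative expectation. Expanding
$(\sigma_a-\sigma'_a)(\sigma_b\pm\sigma'_b)(\sigma_c\mp\sigma'_c)$ gives
(\ref{gin}). Eq.~(\ref{ghs}) is the GHS inequality \cite{GHS}, which states
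that third cumulants are nonpositive. \qed

\section{Pedigrees}\label{ped}

In this section, $f$ may also depend smoothly on time. We call the flow of
(\ref{ipl}) with all $\varrho_\cA=0$ the {\em asexual flow\/}. It is obtained
by solving the linear equation $\dot\eta=(Q+f)\eta$ and normalizing.

A {\em pedigree\/} $\cT$ of duration $t$ is a finite rooted tree of
individuals, each of which lives during a time interval of positive length.
The root lives until time $t$, and every other individual has exactly one
child. The leaves, called {\em founders\/}, are born at time $0$. Any other
individual carries a partition $\cA$ with $\varrho_\cA>0$. It has one parent
for each block of $\cA$, inherits the sites of the block from this parent, and
is born at the moment when its parents die.

Assign a probability measure to each founder. Let it evolve under the asexual
flow during the life of an individual, and splice the parents' measures at
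each birth. We call the result at time $t$ a {\em pedigree measure\/}. The next
statement is in the spirit of the tree expansions of kinetic theory
\cite{Wild} and of the ancestral graphs in \cite{AB}.

\begin{prop}\label{mix}
Let $\omega_0$ lie in the closed convex hull of a set\/ $\cC\subset\cP(X)$, and
let $t>0$. Then $\omega_t$ lies in the closed convex hull of the pedigree
measures of duration $t$ with founders in $\cC$.
\end{prop}
{\sc Proof}: By continuity, we may assume that $\omega_0$ is a finite convex
combination of elements of $\cC$. Let $\varepsilon=t/k$ be so small that
$\varepsilon\sum_\cA\varrho_\cA\le1$. Starting from $\omega_0$, perform $k$
steps of length $\varepsilon$ with the asexual flow, and apply the map
\[
   \omega\;\longmapsto\;\Bigl(1-\varepsilon\sum_\cA\varrho_\cA\Bigr)\omega
   +\varepsilon\sum_\cA\varrho_\cA R_\cA(\omega)
\]
between consecutive steps. This scheme stays in $\cP(X)$ and has local error
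$O(\varepsilon^2)$ for (\ref{ipl}), except for one error $O(\varepsilon)$ in
the last step. So its result tends to $\omega_t$ as $k\to\infty$.

The asexual flow is linear up to normalization. It therefore maps a convex
combination of measures $\nu_j$ to a convex combination of their images, with
new weights. By multilinearity, $R_\cA$ maps a convex combination of the
$\nu_j$ to a convex combination of their splices. By induction, the result of
the scheme is a convex combination of pedigree measures. \qed

Suppose now that the founders carry product measures. A {\em line\/} consists
of one site of one founder, followed forward for as long as it is inherited.
Thus a line $\ell$ exists during an interval $[0,\tau_\ell]$, and each
individual contains one line for each site. Let the lines carry independent
$\pm1$-valued Markov processes with flip rate $\mu$, started according to the
founders' measures. A {\em point\/} $p$ of $\cT$ is an individual together
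with a moment of its life, and $\sigma(p)\in X$ is the type there. Reweight the
law of all these processes by
\begin{equation}\label{weight}
   \exp\Bigl(\int_\cT f\bigl(\sigma(p)\bigr)\dd p\Bigr)
\end{equation}
and normalize, where the integral extends over the lives of all individuals.
By the Feynman--Kac formula and induction over the tree, the law of the type of
the root at time $t$ is the pedigree measure. We call this the {\em Ising model
on\/} $\cT$.

If the founders have nonnegative means, Fact~\ref{corr} holds for the spins
$\sigma_i(p)$. Indeed, observe the lines on a time grid that contains all
relevant times, and replace the integral in (\ref{weight}) by a Riemann sum.
The flip probabilities are less than $\frac12$, so each line becomes a
ferromagnetic Ising chain, and the founders' means become fields. We obtain an
Ising ferromagnet, or a limit of such if some parameter is infinite. Its
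correlations converge as the grid is refined. The same applies to piecewise
continuous time-dependent fields. In particular, among all choices of point
masses for the founders, $|\av{\sigma_i(p)}|$ is largest for wild type
founders.

\section{A lower bound}\label{low}

Let $\cF\subset\cP(X)$ be the closure of the set of all laws of $n+1$ spins in
some Ising ferromagnet. It contains the product measures with nonnegative
means. Its elements satisfy (\ref{gin}) and have nonnegative covariances
between sites. The key step is an estimate for the response to selection at
the site which is doing worst.

\begin{lemma}\label{cut}
Let $\nu\in\cF$ have means $m_j$, and let $m=m_i=\min_j m_j>0$. Then
\[
   \Cov_\nu(\sigma_i,f)\;\ge\;\tfrac s2\,m\,(1-m^2)\,.
\]
\end{lemma}
{\sc Proof}: Put $u_j=\Cov_\nu(\sigma_i,\sigma_j)/m_j\ge0$, so that
$u_i=(1-m^2)/m$. By (\ref{gin}),
\[
   \Cov_\nu(\sigma_i,\sigma_j\sigma_k)\;\ge\;m_jm_k\,|u_j-u_k|
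   \;\ge\;m^2\,|u_j-u_k|\,.
\]
Also, $\Cov_\nu(\sigma_i,\sigma_j)=m_ju_j\ge m^2u_j$. With the level sets
$S_r=\{j\mid u_j>r\}$, this gives
\[
 \Cov_\nu(\sigma_i,f)\;\ge\;
 m^2\Bigl(\sum_{j<k}J_{jk}|u_j-u_k|+\sum_jh_ju_j\Bigr)
 \;=\;m^2\int_0^\infty c(S_r)\dd r\,.
\]
For $r<u_i$, the set $S_r$ is nonempty, so $c(S_r)\ge s/2$. The right-hand side
is therefore at least $m^2u_i\,s/2$. \qed

An estimate of a similar form, with an infimum over sets of sites, is used by
Duminil-Copin and Tassion \cite{DCT} to prove sharpness of the Ising
transition. What matters here is that the bound involves only $f$, and not the
ferromagnet from which $\nu$ arises.

\begin{theorem}\label{lower}
Let $f$ be of the form $(\ref{fit})$ with gap $s>0$, and let the recombination
scheme be arbitrary. If\/ $\omega_0\in\cF$ has all means at least $M_0>0$, then
\[
   m_i(t)\;\ge\;M(t)\qquad\mbox{for all $i\in N$ and $t\ge0$},
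\]
with $M$ from $(\ref{closed})$. This applies, with $M_0=1$, to the pure wild
type population. If $\mu<s/4$, Eq.~$(\ref{ipl})$ also has an equilibrium whose
means are all at least $\sqrt{1-4\mu/s}$.
\end{theorem}
{\sc Proof}: The set $\cF$ is stable under multiplication by
$e^{\varepsilon f}$ followed by normalization. It is stable under
$e^{\varepsilon Q}$, which amounts to attaching a new spin ferromagnetically to
each observed spin and observing the new ones. By the Lie product formula,
$\cF$ is invariant under the asexual flow. It is also closed under splicing,
because a disjoint union of ferromagnets is a ferromagnet.

Let $\cF_m$ be the set of measures in $\cF$ with all means at least $m$. Each
mean of a splice is a mean of one of the parents, so $\cF_m$ is closed under
splicing. Along an asexual orbit $\nu_t$, we have
\[
   \frac{\rm d}{{\rm d}t}\,\nu_t(\sigma_i)\;=\;
   \Cov_{\nu_t}(\sigma_i,f)-2\mu\,\nu_t(\sigma_i)\,.
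\]
The function $m(t)=\min_i\nu_t(\sigma_i)$ is Lipschitz. Wherever it is
differentiable, its derivative is that of a minimizing mean. For an orbit in
$\cF$, Lemma~\ref{cut} thus gives $\dot m\ge\frac s2m(1-m^2)-2\mu m$ almost
everywhere, as long as $m>0$. By comparison with the positive solution of
(\ref{cubic}), the asexual flow from time $r$ to time $t$ maps $\cF_{M(r)}$
into $\cF_{M(t)}$.

Consequently, all pedigree measures of duration $t$ with founders in
$\cF_{M_0}$ lie in $\cF_{M(t)}$, and Proposition~\ref{mix} gives the first
claim. For $M_0=M_*>0$, the same argument shows that the closed convex hull of
$\cF_{M_*}$ is invariant under (\ref{ipl}). By Brouwer's theorem, it contains
an equilibrium. \qed

\noindent{\sc Remark}: In terms of the mutant frequencies $q_i=(1-m_i)/2$, the
equilibrium bound reads $q_i(1-q_i)\le\mu/s$, with $q_i<\frac12$. The proof
also allows site-dependent mutation rates $\mu_i\le\mu$. One may further add to
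$f$ any higher terms $J_S\sigma_S$ with $J_S\ge0$, keeping for $s$ the gap of
the part (\ref{fit}). This is because the inequalities of \cite{Gin} hold for
such interactions, and give $\Cov_\nu(\sigma_i,\sigma_S)\ge0$.

\section{An upper bound}\label{up}

Join two sites when $J_{ij}>0$, and let $d(i)\in\{0,1,\dots,\infty\}$ be the
distance in this graph from $i$ to the set $\{j\mid h_j>0\}$. In a homogeneous
landscape, this is the distance to the boundary. We shall compare every
pedigree with an asexual mean-field model. The use of the GHS inequality for
mean-field bounds goes back to Tasaki and Hara \cite{TH}.

\begin{theorem}\label{upper}
Let $\mu,\Delta,\varepsilon>0$. There are finite numbers $d_0$ and $t_0$, which
depend only on $\mu$, $\Delta$ and $\varepsilon$, with the following property.
If $f$ is of the form $(\ref{fit})$ with $\sum_jJ_{ij}\le\Delta$ for all $i$,
then, for every recombination scheme and every $\omega_0\in\cP(X)$,
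\[
   |m_i(t)|\;\le\;(1-\mu/\Delta)_++\varepsilon
   \qquad\mbox{whenever $d(i)\ge d_0$ and $t\ge t_0$}.
\]
\end{theorem}
{\sc Proof}: Fix $t>0$. For measurable $b\colon[0,t]\to[0,1]$, consider a single
line on $[0,t]$ which starts at $+1$ and is subject to the field $\Delta b(r)$
at time $r$. Let $(\Phi b)(r)$ be the expectation of its spin at time $r$. Then
$\Phi b$ is continuous, and $\Phi$ is monotone. Put $b_0=1$ and
$b_{d+1}=\Phi b_d$. These functions decrease to a limit $b_\infty$, and
$\Phi b_\infty=b_\infty$ by dominated convergence. We first show that
\begin{equation}\label{mf}
   |m_i(t)|\;\le\;b_{d(i)}(t)\,.
\end{equation}

Since $\omega_0$ is a mixture of point masses, Section~\ref{ped} reduces this to
the Ising model on a pedigree $\cT$ with wild type founders. Write
$\beta_j=b_{d(j)}$. For $\theta\in[0,1]$, replace $f$ in (\ref{weight}) by
\[
   \sum_{j<k}J_{jk}\bigl(\theta\,\sigma_j\sigma_k
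   +(1-\theta)(\beta_k\sigma_j+\beta_j\sigma_k)\bigr)+\sum_jh_j\sigma_j\,,
\]
and put $u_\theta(j,p)=\av{\sigma_j(p)}_\theta-\beta_j$. Here, $\beta_j$ is
always evaluated at the time of the point in question.

For $\theta=0$, the lines are independent. A line at a site $j$ with
$d(j)\ge1$ has a field of at most $\Delta b_{d(j)-1}$, and its law does not
change if we prolong it to time $t$ with zero field. Hence $u_0(j,p)\le0$. For
$d(j)=0$, this is trivial. Differentiation and (\ref{ghs}) give
\[
   \frac{\partial}{\partial\theta}\,u_\theta(i,p)\;\le\;
   \int_\cT\,\sum_{j,k}J_{jk}\,\av{\sigma_i(p);\sigma_j(p')}_\theta\;
   u_\theta(k,p')\dd p'\,.
\]
The covariances lie in $[0,1]$. So $U(\theta)=\sup_{j,p}u_\theta(j,p)_+$
satisfies $U(\theta)\le C\int_0^\theta U$, with a finite constant $C$ that
depends on $\cT$ and $f$. Gronwall's lemma gives $U(1)=0$, which proves
(\ref{mf}).

It remains to estimate $a=b_\infty(t)$. Write $b=b_\infty$ and
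$\zeta=\mu/\Delta$. For the single line in the field $\Delta b$, the past and
the future of time $r$ give the spin $\sigma$ at time $r$ weights proportional
to $1+x(r)\sigma$ and $1+y(r)\sigma$, where
\begin{eqnarray*}
   \dot x&=&\Delta b\,(1-x^2)-2\mu x\,,\qquad x(0)=1\,,\\
   -\dot y&=&\Delta b\,(1-y^2)-2\mu y\,,\qquad\; y(t)=0\,.
\end{eqnarray*}
Both $x$ and $y$ stay in $[0,1]$, and $\Phi b=b$ means $b=(x+y)/(1+xy)$. With
$v=(x-y)/(1+xy)$ and $w=(1-xy)/(1+xy)\le1$, one computes
\[
   \dot b=-2\mu v\,,\qquad\dot w=2\Delta b\,v\,,\qquad v^2=b^2+w^2-1\,.
\]
Thus $b^2+2\zeta w$ is constant, with value $a^2+2\zeta$ at time $t$. It follows
that
\[
   v^2\;=\;a^2-(1-\zeta)^2+(w-\zeta)^2\;\ge\;a^2-(1-\zeta)_+^2\,,
\]
where $w\le1$ was used in the case $\zeta>1$. If the right-hand side is
positive, $v$ does not change sign. As $b$ stays in $[0,1]$ and
$\dot b=-2\mu v$, we obtain in all cases
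\[
   a^2\;\le\;(1-\zeta)_+^2+(2\mu t)^{-2}.
\]
Take $t=t_0=1/(\mu\varepsilon)$, and choose $d_0$ with
$b_{d_0}(t_0)\le a+\varepsilon/2$. Then (\ref{mf}) gives the claim at time
$t_0$. Since $\omega_0$ was arbitrary, it also holds at all later times. \qed

For a homogeneous landscape, we may take $\Delta=s/2$, and the two theorems
combine as follows.

\begin{coro}\label{two}
Let $f$ be homogeneous with gap $s$, let $\mu,\varepsilon>0$, and start from the
wild type. For every $n$ and every recombination scheme,
\[
   \sqrt{(1-4\mu/s)_+}\;\le\;m_i(t)\;\le\;(1-2\mu/s)_++\varepsilon
\]
as soon as $t$ and $d(i)$ exceed bounds that depend only on $s$, $\mu$ and
$\varepsilon$. \qed
\end{coro}

So the wild type is remembered in the bulk of a long sequence if $\mu<s/4$, and
it is forgotten if $\mu\ge s/2$. The left-hand side is the value that one
obtains by assuming independent sites. The right-hand side is the one known
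from the asexual mean-field landscape \cite{WBG,PD}. The two agree to first
order in $\mu/s$.

\section{Onsager's landscape}\label{ons}

Let now $n\ge1$, $J>0$ and $0\le h\le J$, and consider
\begin{equation}\label{onsager}
   f\;=\;JH+hG\,,\qquad H=\sum_{i=0}^{n-1}\sigma_i\sigma_{i+1}\,,\qquad
   G=\sigma_0+\sigma_n\,.
\end{equation}
For $h=0$, the ends are free. For $h=J$, the sequence is flanked by wild type
sites, and $f$ is homogeneous with gap $4J$. Throughout this section, the
recombination scheme is ordered, and $M$ is given by (\ref{closed}) with
$s=4J$, so that
\begin{equation}\label{cubicJ}
   \dot M\;=\;2JM(1-M^2)-2\mu M\,.
\end{equation}
We first replace $h$ by $JM(t)$, which is the field that unlinked flanking
sites with mean $M(t)$ would exert. This case can be solved for each finite
$n$. We then show that the ends do not matter in a long sequence.

\subsection{An invariant family}

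Call a function on $X$ {\em odd\/} ({\em even\/}) if it is a linear combination
of the $\sigma_S$ with $|S|$ odd (even). Define a linear operator $\partial$ on
functions by
\[
   \partial\sigma_S\;=\;\sum_{l=1}^k(-1)^{l-1}\sigma_{S\setminus\{i_l\}}
   \qquad\mbox{for }S=\{i_1<\dots<i_k\}\,,
\]
and put
\[
   \cV_m\;=\;\{\nu\in\cP(X)\mid\nu(\varphi)=m\,\nu(\partial\varphi)
   \mbox{ for all odd }\varphi\}\,.
\]
This set is closed and convex. All means of its elements equal $m$, and it
contains the product measure with these means. The defining relations are a
subfamily of the Pfaffian identities for boundary spins of planar Ising models
\cite{GBK}. Unlike the full family, they are linear in $\nu$ once $m$ is fixed,
and so they pass to mixtures. We verify directly what we need, using the
Jordan--Wigner operators familiar from \cite{SML}.

\begin{lemma}\label{algebra}
We have $\partial^2=0$. For odd $\varphi$ and real $m$,
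\begin{equation}\label{key}
 (H+mG)\,(\varphi-m\,\partial\varphi)\;=\;
 (1-m\partial)\bigl(H\varphi-m^2G\,\partial\varphi\bigr)
 +2m(1-m^2)\,\partial\varphi\,.
\end{equation}
\end{lemma}
{\sc Proof}: For $i\in N$, define
\[
   U_i\,\sigma_S=(-1)^{|S\cap[0,i)|}\,\sigma_i\sigma_S\,,\qquad
   V_i\,\sigma_S=(-1)^{|S\cap[0,i]|}\,\sigma_i\sigma_S\,.
\]
Any two distinct ones of these operators anticommute, while $U_i^2=1$ and
$V_i^2=-1$. Since $\partial=\frac12\sum_i(U_i-V_i)$, we get $\partial^2=0$ and
\[
   \partial U_i+U_i\partial\;=\;\partial V_i+V_i\partial\;=\;1\,.
\]
Multiplication by $\sigma_i\sigma_{i+1}$ is the operator $V_iU_{i+1}$, and
$\partial V_iU_{i+1}-V_iU_{i+1}\partial=U_{i+1}-V_i$. Summation over $i$ gives
$\partial H-H\partial=2\partial-U_0+V_n$. Now $U_0$ is multiplication by
$\sigma_0$, and $V_n$ is multiplication by $\sigma_n$ on even functions and by
$-\sigma_n$ on odd ones. For odd $\varphi$, this yields
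\[
   \partial(H\varphi)=H\,\partial\varphi+2\,\partial\varphi-G\varphi\,,\qquad
   \partial(G\,\partial\varphi)=\partial(U_0+V_n)\partial\varphi
   =2\,\partial\varphi\,.
\]
Inserting these two identities on the right-hand side proves (\ref{key}). \qed

\begin{lemma}\label{splice}
The set\/ $\cV_m$ is closed under splicing along partitions into intervals.
\end{lemma}
{\sc Proof}: By induction, it suffices to treat two intervals. Note that every
$\nu\in\cV_m$ satisfies $\nu(\partial\psi)=m\,\nu(\partial^2\psi)=0$ for even
$\psi$. Let $\nu$ take its left part from $\nu_1\in\cV_m$ and its right part
from $\nu_2\in\cV_m$. Let $|S|$ be odd, and let $S_1$ and $S_2$ be the left and
right parts of $S$. The definition of $\partial$ gives
\[
   \nu(\partial\sigma_S)\;=\;\nu_1(\partial\sigma_{S_1})\,\nu_2(\sigma_{S_2})
   +(-1)^{|S_1|}\,\nu_1(\sigma_{S_1})\,\nu_2(\partial\sigma_{S_2})\,.
\]
If $|S_1|$ is odd, the second term vanishes. If $|S_1|$ is even, the first one
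does. In both cases,
$m\,\nu(\partial\sigma_S)=\nu_1(\sigma_{S_1})\,\nu_2(\sigma_{S_2})
=\nu(\sigma_S)$. \qed

\begin{theorem}\label{exact}
Consider $(\ref{ipl})$ with the fitness $f_t=JH+JM(t)\,G$ and an ordered
recombination scheme. If\/ $\omega_0\in\cV_{M_0}$, then $\omega_t\in\cV_{M(t)}$
for all $t\ge0$. The same holds for all pedigree measures with founders in
$\cV_{M_0}$. In particular,
\[
   m_i(t)\;=\;M(t)\qquad\mbox{for all $i\in N$ and $t\ge0$},
\]
whatever the recombination rates.
\end{theorem}
{\sc Proof}: Let $\nu_t$ follow the asexual flow, and put
$e_t(\varphi)=\nu_t(\varphi-M(t)\,\partial\varphi)$ for odd $\varphi$. Since
$\partial$ lowers the degree by one, $Q^*\partial=\partial Q^*+2\mu\partial$.
Together with (\ref{key}), this gives
\begin{eqnarray*}
   \dot e_t(\varphi)&=&
   e_t\bigl(Q^*\varphi+JH\varphi-JM^2G\,\partial\varphi\bigr)
   -\nu_t(f_t)\,e_t(\varphi)\\[1mm]
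   &&+\,\bigl(2JM(1-M^2)-2\mu M-\dot M\bigr)\,\nu_t(\partial\varphi)\,.
\end{eqnarray*}
The second line vanishes by (\ref{cubicJ}), and the argument of $e_t$ in the
first line is odd. So $e_t$ solves a homogeneous linear equation, and stays zero
once it is zero. Thus the asexual flow from time $r$ to time $t$ maps
$\cV_{M(r)}$ into $\cV_{M(t)}$. Lemma~\ref{splice} now gives the claim for
pedigree measures, and Proposition~\ref{mix} gives it for $\omega_t$. \qed

The theorem also expresses all moments of odd order through those of even
order. For $i<j<k$, for instance, the three-site linkage disequilibrium is
\[
   \omega_t\bigl((\sigma_i-M)(\sigma_j-M)(\sigma_k-M)\bigr)
   \;=\;-2M\Cov_{\omega_t}(\sigma_i,\sigma_k)\,,
\]
which does not depend on $j$.

\smallskip\noindent{\sc Remark}: For $\mu<J$ and $M_0=M_*$, the fitness is
constant in time and $\cV_{M_*}$ is invariant. So, for each $n$ and each ordered
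scheme, there is an equilibrium with all means equal to $\sqrt{1-\mu/J}$. It
does depend on recombination. For two sites with crossover rate $\varrho$, the
moment $c=\omega(\sigma_0\sigma_1)$ obeys
\[
   \dot c\;=\;J(1-c)(1+c+2M_*^2)-4\mu c-\varrho\,(c-M_*^2)\,,
\]
so the equilibrium covariance $D=c-M_*^2$ satisfies
$D^2+(4+\varrho/J)\,D=(\mu/J)^2$.

\subsection{Long sequences}

A pedigree can have arbitrarily many individuals, each with two ends. Their
total influence can nevertheless be bounded uniformly. Put
\[
   d_i\;=\;\min(i,n-i)\,,\qquad
   E(d,t)\;=\;e^{4Jt}\,\bigl(1-e^{-2Jt}\bigr)^d.
\]

\begin{lemma}\label{local}
Let $\cT$ be a pedigree of duration $t$ for an ordered scheme, with product
measures at the founders. Let $\nu$ and $\nu'$ be the pedigree measures for the
fitness functions $JH+hG$ and $JH+h'G$, where $h,h'\colon[0,t]\to[0,J]$ are
continuous. Then $|\nu(\sigma_i)-\nu'(\sigma_i)|\le E(d_i,t)$.
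\end{lemma}
{\sc Proof}: Say that two lines are in {\em contact\/} while they occupy
neighbouring sites of one individual, and join them by an edge if this ever
happens. The resulting graph is a tree. For a single individual, it is a path.
If the root of $\cT$ has $k$ parents, their pedigrees give $k$ disjoint trees by
induction. As the blocks are intervals, the root adds $k-1$ new edges, which
connect these trees in a row.

Let $\ell_0$ be the line that ends at site $i$ of the root. For $\ell\ne\ell_0$,
let $\ell^-$ be the next line on the path from $\ell$ to $\ell_0$. We claim that
$\tau_{\ell^-}\ge\tau_\ell$. Indeed, within the last individual of $\ell$, we can
walk to a line that is passed on to the child, and we can continue in this way
until we reach the root and then $\ell_0$. No line on this walk ends before
$\ell$, and the walk visits $\ell^-$.

Each individual has at most one child, so a contact lasts until one of the two
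lines ends. Hence $\ell$ is in contact with $\ell^-$ during a final segment of
$[0,\tau_\ell]$. We measure time in units of $1/J$ and write this segment as
$[T_\ell-\kappa_\ell,T_\ell]$, where $T_\ell=J\tau_\ell$. Put
$\kappa_{\ell_0}=0$ and $T_{\ell_0}=Jt$, and define $\Gamma(\ell_0)=1$ and
$\Gamma(\ell)=\Gamma(\ell^-)\tanh\kappa_\ell$.

In the Ising model on $\cT$, with any end field, the trajectories of the lines
form a Markov random field on this tree. Along a path from $\ell_0$, they form a
Markov chain. The step from $\ell^-$ to $\ell$ has a kernel proportional to
$e^{I(\xi,\xi')}\lambda({\rm d}\xi')$, with some measure $\lambda$ and
$|I|\le\kappa_\ell$. For two values of $\xi$, the relative density of the
transition laws therefore lies in an interval $[a,b]$ with
$b=a\,e^{4\kappa_\ell}$. Their total variation distance is then at most
$(1-a)(b-1)/(b-a)\le\tanh\kappa_\ell$. So the step contracts the oscillation of
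a function by this factor. Consequently, the spin of $\ell_0$ at time $t$ and
the spin of $\ell$ at any time have a covariance of modulus at most
$\Gamma(\ell)$. Linear interpolation between $h$ and $h'$ gives
\begin{equation}\label{ends}
   |\nu(\sigma_i)-\nu'(\sigma_i)|\;\le\;
   \sum_{\ell\text{ at site $0$ or $n$}}T_\ell\,\Gamma(\ell)\,.
\end{equation}

To bound this sum, let $W(\ell)=e^{2T_\ell}+e^{2(T_\ell-\kappa_\ell)}$. Then
\[
   W(\ell)\tanh\kappa_\ell\;=\;e^{2T_\ell}-e^{2(T_\ell-\kappa_\ell)}
\]
is the increment of $r\mapsto e^{2r}$ over the contact interval of $\ell$ with
$\ell^-$. Fix $\ell$ and consider the lines $k$ with $k^-=\ell$. On either side
of $\ell$, their contact intervals do not overlap. They lie in
$[0,T_\ell-\kappa_\ell]$ on the side of $\ell^-$, and in $[0,T_\ell]$ on the
other side (on both sides if $\ell=\ell_0$). With $\vartheta=1-e^{-2Jt}$, we
obtain
\[
   \sum_{k:\;k^-=\ell}W(k)\tanh\kappa_k\;\le\;W(\ell)-2\;\le\;
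   \vartheta\,W(\ell)\,.
\]
So the sum of $\Gamma(\ell)W(\ell)$ over the lines at distance $d$ from $\ell_0$
is at most $2e^{2Jt}\vartheta^d$. The lines in (\ref{ends}) have distance at
least $d_i$, and $T_\ell\le W(\ell)/2$. The sum in (\ref{ends}) is thus at most
$\sum_{d\ge d_i}e^{2Jt}\vartheta^d=E(d_i,t)$. \qed

\begin{theorem}\label{main}
Consider $(\ref{ipl})$ with the constant fitness $(\ref{onsager})$ and any
ordered recombination scheme. Let $M^+$ be the solution of\/ $(\ref{cubicJ})$
with $M^+(0)=1$.
\begin{enumerate}
\item If $\omega_0$ is the product measure with all means equal to $M_0$, then
\[
   |m_i(t)-M(t)|\;\le\;E(d_i,t)\,.
\]
\item For every $\omega_0\in\cP(X)$, we have $|m_i(t)|\le M^+(t)+E(d_i,t)$. For
free ends, $|m_i(t)|\le M^+(t)$.
\item If $h=J$ and $\omega_0$ is as in the first part, then
\[
   0\;\le\;m_i(t)-M(t)\;\le\;\varepsilon(d_i)\qquad\mbox{for all }t\ge0\,,
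\]
where $\varepsilon(d)\to0$ as $d\to\infty$, and the function $\varepsilon$
depends only on $J$, $\mu$ and $M_0$.
\end{enumerate}
\end{theorem}
{\sc Proof}: Consider a pedigree whose founders all carry the product measure
with means $M_0$. With the end field $JM$, its measure has means $M(t)$ by
Theorem~\ref{exact}. Changing the end field to $h$ moves the mean at site $i$ by
at most $E(d_i,t)$, by Lemma~\ref{local}. Proposition~\ref{mix} gives the first
claim.

For the second, Section~\ref{ped} allows us to assume wild type founders, and
the same argument applies with $M_0=1$. If $h=0$, then $h\le JM^+$, and
monotonicity in the fields replaces Lemma~\ref{local}.

The lower bound in the third claim is Theorem~\ref{lower}. For the upper bound,
fix $t_0>0$. For $t\le t_0$, use the first claim and the monotonicity of $E$ in
$t$. For $t>t_0$, apply the second claim to the initial condition
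$\omega_{t-t_0}$. In both cases,
\[
   m_i(t)-M(t)\;\le\;E(d_i,t_0)+\sup_{r\ge t_0}\,|M^+(t_0)-M(r)|\,.
\]
The last term tends to $0$ as $t_0\to\infty$, because $M^+$ and $M$ both
converge to $M_*$. For fixed $t_0$, we have $E(d,t_0)\to0$ as $d\to\infty$.
Taking the infimum over $t_0$ defines the required function $\varepsilon$. \qed

With wild type flanks, the limits of long time and of large distance from the
ends can therefore be taken simultaneously, and
\[
   m_i(t)\;\longrightarrow\;\sqrt{(1-\mu/J)_+}
\]
uniformly in the crossover rates. The error threshold is $\mu=J$. At the
threshold, the wild type is lost according to $M^+(t)=(1+4Jt)^{-1/2}$. Without
recombination, the stationary value is the surface magnetization of the planar
Ising model \cite{MW}, in the anisotropic limit used in \cite{WBG}.
Theorem~\ref{main} also shows that Theorem~\ref{lower} is optimal for every
$s$, $\mu$ and $t$. Conversely, Theorem~\ref{lower} shows that no recombination
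scheme, ordered or not, can lower the threshold of this landscape.

\subsection{The full solution without mutation}

For $\mu=0$, the whole measure can be determined. Consider single crossovers,
at rate $\varrho_i$ between the sites $i$ and $i+1$.

\begin{prop}\label{markov}
In the setting of Theorem~$\ref{exact}$, let $\mu=0$, and let $\omega_0$ be the
product measure with means $M_0\in(0,1)$. Under $\omega_t$, the sequence
$\sigma_0,\dots,\sigma_n$ is then a Markov chain with means $M(t)$. The
correlation coefficients $\lambda_i$ of $\sigma_i$ and $\sigma_{i+1}$ solve the
decoupled equations
\[
   \dot\lambda_i\;=\;J(1-M^2)(1-\lambda_i^2)-\varrho_i\lambda_i\,,\qquad
   \lambda_i(0)=0\,.
\]
\end{prop}
{\sc Proof}: A strictly positive $\omega$ is a Markov chain precisely when
$\log\omega$ is a sum of functions of two adjacent sites. For such an $\omega$,
the recombinator $R_i$ for the cut between $i$ and $i+1$ satisfies
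\[
   \frac{R_i(\omega)}{\omega}\;=\;
   \frac{(\pi_{\{i\}}.\omega)\otimes(\pi_{\{i+1\}}.\omega)}
        {\pi_{\{i,i+1\}}.\omega}\,.
\]
Hence $\dot\omega/\omega$ in (\ref{ipl}) is again such a sum, and the vector
field is tangent to the manifold of positive Markov chains. As $\omega_t$ stays
positive, it stays in this manifold. Its means are $M$ by Theorem~\ref{exact}.

Put $\xi_j=\sigma_j-M$ and $v=1-M^2$. Given $\sigma_j$, the conditional
expectation of $\sigma_j\sigma_{j+1}+M\sigma_{j+1}$ is
$(\sigma_j+M)(M+\lambda_j\xi_j)=M\sigma_j+{\rm const}$. Working inwards from both
ends, we see that the conditional expectation of $f_t$ given $\sigma_i$ and
$\sigma_{i+1}$ is $J(\xi_i\xi_{i+1}+2M\xi_i+2M\xi_{i+1})+{\rm const}$. Using
$\xi_j^2=v-2M\xi_j$, the covariance $D=v\lambda_i$ therefore obeys
\[
   \dot D\;=\;\Cov_{\omega_t}(\xi_i\xi_{i+1},f_t)-\varrho_iD
   \;=\;J(v^2-D^2-4M^2D)-\varrho_iD\,.
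\]
Since $\dot v=-4JM^2v$, the claim follows. \qed

\section{Afterthoughts}\label{after}

The solution in \cite{BB} relies on the independence of crossovers in
continuous time. The arguments above never use the probabilities of the
pedigrees, so interference between crossovers is no obstacle. Suppose that a
discrete generation consists of selection with fitness $e^f$, of mutation with
probability $u<\frac12$ per site, and of an arbitrary convex combination of
recombinators. The selection step is the asexual flow for unit time with
$\mu=0$. The mutation step multiplies $\omega(\sigma_S)$ by $(1-2u)^{|S|}$, so it
maps $\cF_m$ into $\cF_{(1-2u)m}$ and $\cV_m$ into $\cV_{(1-2u)m}$. The lower
bound of Theorem~\ref{lower} thus holds with the recursion
\[
   M_{k+1}\;=\;\frac{(1-2u)\,M_k}{\sqrt{M_k^2+e^{-s}(1-M_k^2)}}
\]
in place of (\ref{cubic}). So does Theorem~\ref{exact}, if the end field is the
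average of $JM$ over the selection step. This covers the model with complete
interference. The recursion has a positive fixed point if and only if
$(1-2u)\,e^{s/2}>1$. For $s=4J$, the borderline case is the critical line of the
planar Ising model, compare \cite{Leut}.

Several questions are left open. For $\mu>0$, we have not computed the two-site
linkage disequilibria of a long sequence, and hence not the mean fitness. We have
controlled the allele frequencies, but we have not shown that the whole measure
$\omega_t$ converges. With free ends, the exact result is obtained by letting
$n\to\infty$ before $t\to\infty$. This order is necessary without recombination,
but may not be if the crossover rates are bounded below.

Finally, the restriction to ordered schemes in Section~\ref{ons} cannot simply be
dropped. If $\nu\in\cV_m$ on three sites and $\cA=\{\{0,2\},\{1\}\}$, then
$R_\cA(\nu)$ violates the relation for $\sigma_0\sigma_1\sigma_2$ by the amount
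$2m\Cov_\nu(\sigma_0,\sigma_2)$. We expect that double crossovers between two
parents strictly raise the threshold of Onsager's landscape. By
Corollary~\ref{two}, they cannot raise it beyond $2J$.

\end{document}
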